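\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtcolorbox{method}{colframe=black!50!white,colback=blue!5!white,boxrule=0.5mm,sharp corners}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\ha}{\widehat{a}}
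\newcommand{\hV}{\widehat{V}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title{Linear-cost solution of space--time Galerkin approximations\\ of the acoustic wave equation on unstructured meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Unconditionally stable space--time Galerkin methods for the wave equation admit general meshes and smooth basis functions, but they couple all the unknowns in one linear system. We prove that, on any shape-regular, locally quasi-uniform mesh with $N$ elements, this system can be solved to relative accuracy $\varepsilon$ in $\mathcal O(N\log(1/\varepsilon))$ operations. The mesh may be unstructured and locally refined to any depth, and it is subject to no causality condition. The result holds in every dimension for symmetric hyperbolic systems with bounded measurable material coefficients, discretized by least-squares stabilized Galerkin methods with Lagrange elements, B-splines or discontinuous elements. For elementwise constant coefficients, it also holds for the classical upwind discontinuous Galerkin method. The solver is GMRES, preconditioned by cutting the basis functions along spacelike hyperplanes, which makes the matrix block triangular. We also treat the second-order isogeometric formulation of Ferrari and Perugia. After a consistent least-squares term is added, it can be solved by a number of time-marching sweeps that is independent of the number of time steps and of the spatial discretization.
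\end{abstract}

\section{Introduction}

Space--time Galerkin methods treat time as one more coordinate. The mesh can then follow a wave front, and smooth splines can be used in all directions. The price is a linear system that involves all the unknowns of a $(d+1)$-dimensional mesh at once. In this paper, we show that for a large class of such methods this system can be solved in linear complexity.

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with boundary $\Gamma$, and let $Q_T:=\Omega\times(0,T)$. For $F\in L^2(Q_T)$ and $c\in L^\infty(\Omega)$ with $c\ge c_0>0$, our model problem is
\begin{equation}\label{eq:wave}
\begin{cases}
\partial_t^2U-\dive(c^2\nabla_{\bx}U)=F&\text{in }Q_T,\\
U=0&\text{on }\Gamma\times(0,T),\\
U(\cdot,0)=\partial_tU(\cdot,0)=0&\text{in }\Omega.
\end{cases}
\end{equation}
For tensor-product discretizations, separation of variables reduces \eqref{eq:wave} to the ordinary differential equation (ODE)
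\begin{equation}\label{eq:ode}
u''+\mu u=f\quad\text{in }(0,T),\qquad u(0)=u'(0)=0,
\end{equation}
where $\mu\ge0$ is an eigenvalue of the discrete spatial operator.

Building on \cite{French,Walkington}, Ferrari and Perugia \cite{FP} test \eqref{eq:wave} with $e^{-t/T}\partial_tW$. The resulting form is coercive in the energy norm, so every conforming discretization is stable. They name efficient solvers as one of the purposes of such stability results, and leave open the efficient implementation of their method and its reformulation as a time-marching scheme. The same question arises for other unconditionally stable methods, such as \cite{FFLP,FPZ,FLMS}. The sparse-grid method of \cite{FMPP} addresses the cost in a different way, by reducing the number of unknowns.

The available fast solvers rely on a special structure of the mesh. Those discussed in \cite{FFLP,LS} use the tensor-product structure. If the mesh consists of time slabs and the test functions are discontinuous in time, one can proceed slab by slab; see \cite{Gomez} for a recent account. In tent pitching \cite{EGSU,FR,GSW,MR}, the mesh is generated under a causality constraint, so that a discontinuous Galerkin (DG) system becomes block triangular with small blocks. Without such structure, nested dissection takes $\mathcal O(N^{3d/(d+1)})$ operations on $N$ elements \cite{MTTV}, that is, $\mathcal O(N^{9/4})$ in three space dimensions. Multilevel preconditioners have been tested numerically, e.g., in \cite{DFW}. To our knowledge, no solver has been proved to have linear or nearly linear cost for the wave equation on general unstructured, locally refined space--time meshes.

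We provide such a solver. We write \eqref{eq:wave} as a symmetric hyperbolic system, and discretize it with the exponential weight of \cite{French,FP} and the least-squares stabilization of \cite{HH,JNP}. Our main result, Theorem~\ref{th:main}, states that the algebraic error can be reduced by a factor $\varepsilon$ in
\[
C\,N\log(1/\varepsilon)\quad\text{operations},
\]
where $C$ does not depend on $N$, on the depth of local refinement, or on $T$. Corollary~\ref{cor:dg} gives the same bound for the classical upwind DG method, with neither weight nor least-squares term. For the second-order formulation of \cite{FP} with a least-squares term, Corollary~\ref{cor:tensor} shows that $\mathcal O(\log(1/\varepsilon))$ time-marching sweeps suffice, for every ratio between the temporal and the spatial mesh size.

The idea is to enlarge the discrete space until the problem becomes causal. We cut every element by a bounded number of spacelike hyperplanes, let the basis functions jump across the cuts, and couple the two sides by upwinding. The enlarged system is solved by forward substitution. The two polynomials that meet at a cut are close if their traces are close and their residuals are small, because the cut is not characteristic. Both quantities are controlled by the numerical dissipation, and therefore the enlarged problem is a uniform preconditioner for the original one.

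Preconditioning through a larger space is the principle of the fictitious and auxiliary space methods of Nepomnyaschikh \cite{Nep} and Xu \cite{Xu}. Their theory concerns symmetric forms, whereas here the skew-symmetric part is not even bounded uniformly by the symmetric part. Duplicating basis functions across an unfitted interface is taken from Hansbo and Hansbo \cite{Hansbo}. The causal cells we construct are a variant of tents, whose relation to Schwarz waveform relaxation was observed in \cite{CGM}. Our results are complexity bounds in exact arithmetic. The constants are not optimized, and we report no numerical experiments.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:abs} contains an abstract result on preconditioning. In Section~\ref{sec:ode}, we apply it to the ODE \eqref{eq:ode} and to tensor-product discretizations of \eqref{eq:wave}. In Section~\ref{sec:form}, we introduce the Galerkin methods on general meshes, and in Section~\ref{sec:full} we construct and analyze the solver. The proof of a geometric statement is deferred to the appendix.

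\section{Preconditioning of coercive forms without uniform continuity}\label{sec:abs}

Let $V\subset\hV$ be finite dimensional real vector spaces, let $\tn\cdot$ be a Hilbert norm on $\hV$, and let $P:\hV\to V$ be a linear map with $Pv=v$ for all $v\in V$. Given a bilinear form $b$ on $V$ and $\ell\in V'$, we want to find $u_h\in V$ such that
\begin{equation}\label{eq:abs}
b(u_h,v)=\ell(v)\qquad\text{for all }v\in V.
\end{equation}
Let $\ha$ be a bilinear form on $\hV$ whose linear systems are easy to solve.

\begin{assumption}\label{ass:abs}
There is a constant $\Lambda\ge1$ such that, for all $\hu\in\hV$ and $v\in V$,
\begin{itemize}
\item[i)] $\ha(\hu,\hu)\ge\Lambda^{-1}\tn{\hu}^2$ and $\Lambda^{-1}\tn v^2\le b(v,v)\le\Lambda\tn v^2$,
\item[ii)] $\tn{P\hu}\le\Lambda\tn{\hu}$,
\item[iii)] $|\ha(\hu,v)-b(P\hu,v)|\le\Lambda\tn{\hu}\,\tn v$.
\end{itemize}
\end{assumption}

No bound on $b(u,v)$ is assumed for $u\ne v$. We define the preconditioner $\cC:V'\to V$ as follows:
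\begin{method}
\vspace{-1em}
\begin{equation}\label{eq:prec}
\cC g:=P\hu,\quad\text{where $\hu\in\hV$ solves}\quad\ha(\hu,\widehat v)=g(P\widehat v)\quad\text{for all }\widehat v\in\hV.
\end{equation}
\end{method}

\begin{lemma}\label{lem:fict}
Under Assumption~\ref{ass:abs}, $\cC$ is invertible, and $\tb(u,v):=(\cC^{-1}u)(v)$ satisfies
\[
\tb(u,u)\ge\Lambda^{-3}\tn u^2,\qquad|\tb(u,v)-b(u,v)|\le2\Lambda^4\tn u\,\tn v\qquad\text{for all }u,v\in V.
\]
\end{lemma}
\begin{proof}
Let $g\in V'$, let $\hu$ be as in \eqref{eq:prec}, and set $u:=P\hu$. Then $g(u)=\ha(\hu,\hu)$, and $g(v)=\ha(\hu,v)$ for all $v\in V$. Hence
\[
\Lambda^{-1}\tn{\hu}^2\le g(u)=\ha(\hu,u)\le b(u,u)+\Lambda\tn{\hu}\,\tn u\le2\Lambda^2\tn{\hu}\,\tn u,
\]
so that $\tn{\hu}\le2\Lambda^3\tn u$. In particular, $u=0$ implies $\hu=0$ and $g=0$. Thus $\cC$ is invertible, and $\tb(u,v)=\ha(\hu,v)$. The first estimate follows from $g(u)\ge\Lambda^{-1}\tn{\hu}^2$ and \textit{ii)}, and the second one from \textit{iii)}.
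\end{proof}

Problem \eqref{eq:abs} is equivalent to $\cX u_h=\cC\ell$, where $\cX u:=\cC\,b(u,\cdot)$. We apply GMRES \cite{SS} to this equation, in the scalar product of $\tn\cdot$, and restart it as soon as the norm of the residual has been halved. We call this the \emph{restarted iteration}. It requires no knowledge of $\Lambda$.

\begin{theorem}\label{th:abs}
Under Assumption~\ref{ass:abs}, every cycle of the restarted iteration has at most $m_0$ steps, where $m_0$ depends only on $\Lambda$. With $\kappa:=2\Lambda^7$, the iterate $u^{(j)}$ after $j$ cycles satisfies
\[
\tn{u_h-u^{(j)}}\le(1+\kappa)^2\,2^{-j}\,\tn{u_h-u^{(0)}}.
\]
\end{theorem}
\begin{proof}
Operator norms refer to $\tn\cdot$. Set $\cE:=\Id-\cX$ and $b_s:=(1-s)\tb+sb$ for $s\in[0,1]$. From $\tb(\cX u,v)=b(u,v)$, we obtain
\[
\tb(\cE u,v)=\tb(u,v)-b(u,v),\qquad\tb((\Id-s\cE)u,v)=b_s(u,v).
\]
The form $b_s$ is coercive with constant $\Lambda^{-3}$, so $\Id-s\cE$ is invertible. The operator $R_s:=(\Id-s\cE)^{-1}\cE$ satisfies $b_s(R_su,v)=\tb(u,v)-b(u,v)$. Taking $v=R_su$ and using Lemma~\ref{lem:fict}, we find
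\[
\|R_s\|\le\kappa\qquad\text{for all }s\in[0,1].
\]
As $\cX=\Id-R_0$ and $\cX^{-1}=\Id+R_1$, both $\|\cX\|$ and $\|\cX^{-1}\|$ are at most $1+\kappa$.

Let $n:=\lceil2\kappa\rceil$. We claim that, for $0\le i\le n$ and $\eta>0$, there is a polynomial $\pi$, depending only on $\kappa$, $i$ and $\eta$, such that $\|R_{i/n}-\pi(\cE)\|\le\eta$. This is clear for $i=0$, since $R_0=\cE$. For the induction step, let $s=i/n<1$. The identity $\Id-(s+n^{-1})\cE=(\Id-s\cE)(\Id-n^{-1}R_s)$ gives
\[
R_{s+1/n}=\sum_{l\ge0}n^{-l}R_s^{\,l+1},
\]
and the $l$-th term has norm at most $\kappa2^{-l}$. We truncate the series with an error of at most $\eta/2$. In the remaining finite sum, we replace $R_s$ with a polynomial in $\cE$ that is accurate enough to cause an error of at most $\eta/2$. Both choices depend only on $\kappa$, $i$ and $\eta$, which proves the claim.

With $i=n$ and $\eta=1/(2+2\kappa)$, we get $\|\Id-\cX(\Id+\pi(\Id-\cX))\|\le1/2$. By its minimal residual property, GMRES therefore halves the residual within $m_0:=1+\deg\pi$ steps. The residual of $u^{(j)}$ is $\cX(u_h-u^{(j)})$, and the error bound follows.
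\end{proof}

\section{Time marching for the ODE problem}\label{sec:ode}

Let $0=t_0<\dots<t_n=T$, $I_k:=(t_{k-1},t_k)$, $\tau_k:=t_k-t_{k-1}$ and $h:=\max_k\tau_k$. We assume that $M^{-1}\le\tau_{k+1}/\tau_k\le M$. Let $S_h$ be the space of splines of degree $p\ge2$ on this mesh that vanish at $t=0$, with any prescribed regularity between $C^1$ and $C^{p-1}$ at each node. It is contained in $H^2_{0,\bullet}(0,T):=\{u\in H^2(0,T):u(0)=0\}$. We also use
\[
\widehat H:=\{u\in C^0([0,T]):u(0)=0,\ u|_{I_k}\in H^2(I_k)\text{ for all }k\},
\]
and its subspace $\widehat S_h$ of piecewise polynomials of degree $p$. Derivatives are taken piecewise, and $[u']_k:=u'(t_k^+)-u'(t_k^-)$, with $u'(0^-):=0$. We write $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ for the scalar product and the norm of $L^2(0,T)$ with the weight $\omega(t):=e^{-t/T}$, and we set
\[
\cR u:=u''+\mu u,\qquad\theta|_{I_k}:=\theta_k:=\frac{\tau_k}{1+\mu\tau_k^2}.
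\]
For a parameter $\gamma\in(0,1]$, define on $\widehat H$ the bilinear form
\begin{equation}\label{eq:aode}
a(u,w):=(\cR u,\,w'+\gamma\theta\cR w)_\omega+\sum_{k=0}^{n-1}\omega(t_k)\,[u']_k\,w'(t_k^+).
\end{equation}
The discretization of \eqref{eq:ode} reads as follows:
\begin{method}
\vspace{-1em}
\begin{equation}\label{eq:odeh}
\text{find $u_h\in S_h$ such that }\ a(u_h,w)=(f,\,w'+\gamma\theta\cR w)_\omega\ \text{ for all }w\in S_h.
\end{equation}
\end{method}
The method is consistent, and for $\gamma=0$ it would be exactly the one of \cite{FP}. In this section, the constants hidden in ``$\lesssim$'' depend only on $p$, $M$ and $\gamma$.

\begin{remark}\label{rem:back}
For $\gamma=0$, information travels backward in time without decay. Take $\mu=0$, $p=2$ and a uniform mesh, so that $w'$ ranges over the span of the hat functions $\psi_0,\dots,\psi_n$. Let $f$ be supported in $\overline I_n$, with $(f,\psi_{n-1})_\omega=0\ne(f,\psi_n)_\omega$. The constants $\alpha_k:=u_h''|_{I_k}$ satisfy $\alpha_n\ne0$ and
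\[
\alpha_k\int_0^1(1-s)e^{s/n}\dd s+\alpha_{k+1}\int_0^1(1-s)e^{-s/n}\dd s=0,\qquad k=1,\dots,n-1.
\]
Hence $|\alpha_1|\ge e^{-2}|\alpha_n|$ for every $n$. This motivates the least-squares term in \eqref{eq:aode}.
\end{remark}

\subsection{Stability and error analysis}

\begin{lemma}\label{lem:ode}
For all $u\in\widehat H$, we have
\begin{equation}\label{eq:normode}
\begin{aligned}
\tn u^2:=a(u,u)={}&\frac1{2T}\bigl(\|u'\|_\omega^2+\mu\|u\|_\omega^2\bigr)+\gamma\|\theta^{1/2}\cR u\|_\omega^2\\
&+\frac1{2e}\bigl(|u'(T)|^2+\mu|u(T)|^2\bigr)+\frac12\sum_{k=0}^{n-1}\omega(t_k)[u']_k^2.
\end{aligned}
\end{equation}
Moreover, with $\|z\|_\sharp:=\tn z+\|\theta^{-1/2}z'\|_\omega$,
\begin{equation}\label{eq:contode}
|a(w,z)|+|a(z,w)|\lesssim\|z\|_\sharp\,\tn w\qquad\text{for all }z\in\widehat H,\ w\in H^2_{0,\bullet}(0,T).
\end{equation}
\end{lemma}
\begin{proof}
We write $(\cR u)u'=\frac12(|u'|^2+\mu|u|^2)'$, integrate by parts on each interval, and use $[u']_ku'(t_k^+)-\frac12[|u'|^2]_k=\frac12[u']_k^2$. This gives \eqref{eq:normode}. In $a(w,z)$, only the jump term with $k=0$ is present, and the bound follows from the Cauchy--Schwarz inequality. The symmetric part of $a$ is the scalar product of $\tn\cdot$. Therefore, $|a(z,w)|\le2\tn z\,\tn w+|a(w,z)|$.
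\end{proof}

The B-splines have dual functionals that are bounded, with a constant depending only on $p$, by the maximum norm over the support of the corresponding B-spline \cite[Theorem~4.41]{Schumaker}. For the first B-spline, we use the evaluation at $t=0$. This defines a projector $P$ onto the full spline space, which reproduces polynomials of degree $p$, maps $\widehat H$ onto $S_h$, and satisfies
\begin{equation}\label{eq:qi}
\|Pu\|_{L^\infty(I_k)}\lesssim\max_{|j-k|\le p}\|u\|_{L^\infty(I_j)}.
\end{equation}

We first check that the least-squares term does not reduce the accuracy. It yields the optimal order for all degrees and regularities, an effect known for first-order equations from \cite{Dendy,Wahlbin}. Here, $C_\mu$ denotes constants that depend only on $p$, $M$, $\gamma$, $T$ and $\mu$.

\begin{proposition}\label{prop:err}
If the solution of \eqref{eq:ode} belongs to $H^{p+1}(0,T)$, then
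\[
\|u'-u_h'\|_{L^2(0,T)}\le C_\mu h^p\|u^{(p+1)}\|_{L^2(0,T)}.
\]
\end{proposition}
\begin{proof}
Taylor's formula, \eqref{eq:qi} and inverse inequalities give
\[
\|w-Pw\|_\sharp\le C_\mu h^{s-1/2}\|w^{(s+1)}\|_{L^2(0,T)}\qquad\text{for }w\in H^{s+1}(0,T),\ w(0)=0,\ 1\le s\le p.
\]
The error $\eta:=u-u_h$ satisfies $\tn\eta^2=a(\eta,u-Pu)$. By \eqref{eq:contode}, $\tn\eta\le C_\mu h^{p-1/2}\|u^{(p+1)}\|_{L^2(0,T)}$.

Let $y$ solve $y''+\mu y=\eta'$ with $y(T)=y'(T)=0$, and set $w(t):=-\int_0^ty'/\omega\dd s$. Then $\|w\|_{H^2(0,T)}\le C_\mu\|\eta'\|_{L^2(0,T)}$. Integration by parts and the Galerkin orthogonality yield
\begin{align*}
\|\eta'\|_{L^2(0,T)}^2&=(\cR\eta,w')_\omega+\eta'(0)w'(0)=a(\eta,w-Pw)-\gamma(\theta\cR\eta,\cR w)_\omega\\
&\le C_\mu h^{1/2}\tn\eta\,\|w\|_{H^2(0,T)}.
\end{align*}
Combining these estimates completes the proof.
\end{proof}

\subsection{The sweeps}

The next lemma shows that the norm $\tn\cdot$ controls the distance of a continuous piecewise polynomial from the smooth splines, uniformly in $\mu$.

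\begin{lemma}\label{lem:glueode}
For all $u\in\widehat S_h$, we have $\|u-Pu\|_\sharp\lesssim\tn u$.
\end{lemma}
\begin{proof}
Let $u_k$ be the polynomial that coincides with $u$ on $I_k$, and let $q_k:=u_{k+1}-u_k$ for $1\le k<n$. Then $q_k(t_k)=0$ and $q_k'(t_k)=[u']_k$. We claim that
\begin{equation}\label{eq:cauchyode}
(\tau_k^{-2}+\mu)\|q_k\|_{L^\infty(I_k)}^2\lesssim[u']_k^2+\theta_k\|\cR q_k\|_{L^2(I_k)}^2.
\end{equation}
By scaling, we may assume $\tau_k=1$. If $\mu$ exceeds a threshold that depends only on $p$, an inverse inequality gives $\|\cR q_k\|_{L^2(I_k)}\ge\frac\mu2\|q_k\|_{L^2(I_k)}$, which implies \eqref{eq:cauchyode}. Below this threshold, we use $\|q_k\|_{L^\infty(I_k)}\le|q_k'(t_k)|+\|\cR q_k\|_{L^1(I_k)}$, which follows from Duhamel's formula.

Since $\cR u_{k+1}$ is a polynomial and $\tau_k\simeq\tau_{k+1}$, we have $\|\cR q_k\|_{L^2(I_k)}\lesssim\|\cR u\|_{L^2(I_k\cup I_{k+1})}$. Hence the right-hand sides of \eqref{eq:cauchyode} sum to at most a multiple of $\tn u^2$. On $I_k$, the function $z:=u-Pu$ equals $-P(u-u_k)$. Inverse inequalities, \eqref{eq:qi} and telescoping give
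\[
\|z\|_\sharp^2\lesssim\sum_{k=1}^n(\tau_k^{-2}+\mu)\|z\|_{L^\infty(I_k)}^2\lesssim\sum_{k=1}^{n-1}(\tau_k^{-2}+\mu)\|q_k\|_{L^\infty(I_k)}^2\lesssim\tn u^2.\qedhere
\]
\end{proof}

On $\widehat S_h$, we replace $a$ with a nearby form that has a triangular factorization. Let $Y_h$ be the space of discontinuous piecewise polynomials of degree $p-1$, and let $\Pi$ be the $(\cdot,\cdot)_\omega$-orthogonal projection onto $Y_h$. For $u,w\in\widehat S_h$ and $\chi\in Y_h$, set
\begin{gather*}
\mathfrak m(u,\chi):=\Bigl(\cR u,\ \chi+\gamma\theta\mu(\Id-\Pi)\int_0^\bullet\chi\dd s\Bigr)_\omega+\sum_{k=0}^{n-1}\omega(t_k)[u']_k\,\chi(t_k^+),\\
\Theta w:=w'+\gamma\theta\,\Pi\cR w\in Y_h,\qquad\ha(u,w):=\mathfrak m(u,\Theta w).
\end{gather*}
For $\gamma=0$, the form $\mathfrak m$ is a time-stepping scheme of the type studied in \cite{French,Walkington}.

\begin{theorem}\label{th:ode}
There is $\gamma_p\in(0,1]$, depending only on $p$, such that, for $0<\gamma\le\gamma_p$, Assumption~\ref{ass:abs} holds with $V=S_h$, $\hV=\widehat S_h$ and $b=a$. The constant $\Lambda$ depends only on $p$, $M$ and $\gamma$. One application of $\cC$ consists of a backward and a forward sweep, each with one $p\times p$ system per interval.
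\end{theorem}
\begin{proof}
Let $u,w\in\widehat S_h$ and $\zeta:=\gamma\theta\Pi\cR w$. Since $(\Id-\Pi)\cR w=\mu(\Id-\Pi)w$, we have
\[
\ha(u,w)-a(u,w)=\gamma\Bigl(\theta\cR u,\ \mu(\Id-\Pi)\int_0^\bullet\zeta\dd s\Bigr)_\omega+\sum_{k=0}^{n-1}\omega(t_k)[u']_k\,\zeta(t_k^+).
\]
The operator $\Id-\Pi$ annihilates piecewise constants. Using $\mu\tau_k\theta_k\le1$ and $\theta_k\le\tau_k$, we obtain
\[
\Bigl\|\mu(\Id-\Pi)\int_0^\bullet\zeta\dd s\Bigr\|_{L^2(I_k)}\le C_p\gamma\|\cR w\|_{L^2(I_k)},\qquad|\zeta(t_{k-1}^+)|^2\le C_p\gamma^2\theta_k\|\cR w\|_{L^2(I_k)}^2,
\]
where $C_p$ denotes constants that depend only on $p$. Hence
\[
|\ha(u,w)-a(u,w)|\le C_p\gamma^{1/2}\tn u\,\tn w\le\tfrac12\tn u\,\tn w
\]
if $\gamma_p$ is small enough. This gives \textit{i)} of Assumption~\ref{ass:abs}. Lemma~\ref{lem:glueode} gives \textit{ii)}. For \textit{iii)}, we write $\ha(u,v)-a(Pu,v)=(\ha-a)(u,v)+a(u-Pu,v)$, and use \eqref{eq:contode} and Lemma~\ref{lem:glueode}.

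As $\ha$ is coercive and $\dim\widehat S_h=\dim Y_h$, both $\Theta$ and $\mathfrak m$ are nonsingular. To solve \eqref{eq:prec}, we first find $r\in Y_h'$ such that $r(\Theta w)=g(Pw)$ for all $w\in\widehat S_h$. Let $r_k$ be the restriction of $r$ to the functions supported in $\overline I_k$. If $w'$ is supported in $\overline I_k$, the equation reads
\[
r_k\bigl((\Theta w)|_{I_k}\bigr)=g(Pw)-\gamma\mu\,w(t_k)\sum_{j>k}\theta_j\,r_j(1).
\]
Here, $w$ equals $w(t_k)\sum_{j\ge k}\psi_j$ plus a function supported in $\overline I_k$, where $\psi_j$ are the hat functions. The right-hand side can thus be updated by running sums for $k=n,\dots,1$. This is the backward sweep. Next, we solve $\mathfrak m(\hu,\chi)=r(\chi)$ for all $\chi\in Y_h$. The test functions supported in $\overline I_k$ determine $\hu|_{I_k}$ from $\hu(t_{k-1})$ and $\hu'(t_{k-1}^-)$, for $k=1,\dots,n$. This is the forward sweep. All local systems are diagonal blocks of nonsingular block triangular matrices, and are therefore nonsingular.
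\end{proof}

Now let $X_h\subset H_0^1(\Omega)$ be any finite dimensional space, and define $\mathcal A_h:X_h\to X_h$ by $(\mathcal A_hU,W)_{L^2(\Omega)}=(c^2\nabla_{\bx}U,\nabla_{\bx}W)_{L^2(\Omega)}$. In all the formulas above, replace $\mu$ with $\mathcal A_h$, products with scalar products in $L^2(\Omega)$, and $f$ with $F$. Then \eqref{eq:odeh} becomes the method of \cite{FP} for \eqref{eq:wave} in $X_h\otimes S_h$, with the additional term
\[
\gamma\sum_{k=1}^n\tau_k\int_{I_k}\Bigl(\partial_t^2U_h+\mathcal A_hU_h-F,\ (\Id+\tau_k^2\mathcal A_h)^{-1}(\partial_t^2W+\mathcal A_hW)\Bigr)_{L^2(\Omega)}e^{-t/T}\dd t.
\]

\begin{corollary}\label{cor:tensor}
Let $0<\gamma\le\gamma_p$ and $0<\varepsilon\le1/2$. For this tensor-product method, the restarted iteration reduces the algebraic error in $\tn\cdot$ by the factor $\varepsilon$ within $C\log(1/\varepsilon)$ steps, where $C$ depends only on $p$, $M$ and $\gamma$. The preconditioner consists of two sweeps in time, each of which solves one system in $(X_h)^p$ per interval.
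\end{corollary}
\begin{proof}
In an $L^2(\Omega)$-orthonormal eigenbasis of $\mathcal A_h$, the forms and the squared norm are sums of their ODE counterparts, and $P$ acts componentwise. The constant of Theorem~\ref{th:ode} does not depend on $\mu$. Thus Assumption~\ref{ass:abs} holds with the same $\Lambda$, and Theorem~\ref{th:abs} applies. The eigenbasis is not needed to perform the sweeps.
\end{proof}

\section{Discretization of the PDE problem on general meshes}\label{sec:form}

From here on, $\Omega$ is a Lipschitz polytope, $\bz=(\bx,t)$, and functions take values in $\R^m$. We consider the system
\begin{equation}\label{eq:sys}
Lu:=A_0(\bx)\partial_tu+\sum_{i=1}^dA_i\partial_{x_i}u=f\quad\text{in }Q_T,\qquad Bu=0\quad\text{on }\partial Q_T,
\end{equation}
and write $A(\bn):=n_tA_0+\sum_in_iA_i$ for $\bn=(n_1,\dots,n_d,n_t)$. On a hyperplane with normal $\bn$, this matrix is defined almost everywhere, because $A_0$ enters only if $n_t\ne0$. All assumptions are stated with one constant $M\ge1$.

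\begin{assumption}\label{ass:coef}
The matrices $A_1,\dots,A_d$ are constant and symmetric, with $|A_i|\le M$. The matrix $A_0$ is measurable and symmetric, with $M^{-1}\Id\le A_0\le M\Id$. The matrix field $B$ is bounded and measurable and, with the outer unit normal $\bn$,
\begin{equation}\label{eq:bc}
|B\xi|^2\le M\bigl(B+\tfrac12A(\bn)\bigr)\xi\cdot\xi\qquad\text{a.e.\ on }\partial Q_T,\text{ for all }\xi\in\R^m.
\end{equation}
\end{assumption}

Problem \eqref{eq:wave} has this form, with $u=(v,\bsig)=(\partial_tU,c^2\nabla_{\bx}U)$, $f=(F,\boldsymbol0)$ and
\[
L(v,\bsig)=(\partial_tv-\dive\bsig,\ c^{-2}\partial_t\bsig-\nabla_{\bx}v).
\]
We take $B=A_0$ at $t=0$ and $B=0$ at $t=T$, so that $B+\frac12A(\bn)=\frac12A_0$ at both times. On $\Gamma\times(0,T)$, we take $B(v,\bsig)=(v,v\bn_{\bx})$, for which \eqref{eq:bc} reads $2v^2\le Mv^2$. Maxwell's equations and linear elastodynamics also have the structure \eqref{eq:sys}.

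Let $\cT$ be a partition of $Q_T$ into $N$ open convex polytopes $K$ with diameters $h_K$. A \emph{face} is a $d$-dimensional set $E=\overline K\cap\overline{K'}$, so hanging nodes are allowed. We call $K$ and $K'$ \emph{neighbors} if $\dist(K,K')\le\max\{h_K,h_{K'}\}/M$; in particular, $K$ is a neighbor of itself. Let $V_h$ be a space of piecewise polynomials of total degree at most $p$, with a basis $\{\varphi_i\}$, and let $\cT_i:=\{K\in\cT:\varphi_i|_K\ne0\}$.

\begin{assumption}\label{ass:mesh}
The mesh and the basis have the following properties:
\begin{itemize}
\item[i)] every $K\in\cT$ has at most $M$ facets and contains a ball of radius $h_K/M$,
\item[ii)] any two neighbors satisfy $h_{K'}\le Mh_K$,
\item[iii)] every set $\cT_i$ has at most $M$ elements and is connected through faces,
\item[iv)] for every $K\in\cT$ and all coefficients $\alpha_i$,
\[
M^{-1}\max_{i:\,K\in\cT_i}|\alpha_i|\le\Bigl\|\sum_i\alpha_i\varphi_i\Bigr\|_{L^\infty(K)}\le M\max_{i:\,K\in\cT_i}|\alpha_i|.
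\]
\end{itemize}
\end{assumption}

Properties \textit{i)} and \textit{ii)} hold for all conforming, shape-regular simplicial meshes, with $M$ depending on the shape regularity and on $\Omega$. The ratio $\max h_K/\min h_K$ is arbitrary, and faces may be spacelike, timelike or characteristic. Properties \textit{iii)} and \textit{iv)} hold for Lagrange elements and for tensor-product B-splines of any regularity. They also hold for every fully discontinuous space, with a scaled orthogonal basis on each element. Curved domains can be treated in parametric coordinates: for \eqref{eq:wave}, a bi-Lipschitz change of the space variables, with the Piola transform for $\bsig$, changes only $A_0$ and $f$.

On each face, we fix a unit normal $\bn$ that points from the side $-$ to the side $+$, and set $[u]:=u^+-u^-$ and $\{u\}:=(u^++u^-)/2$. We choose a symmetric penalty matrix $S$ such that
\begin{equation}\label{eq:flux}
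M^{-1}|A(\bn)\xi|^2\le S\xi\cdot\xi\le M|\xi|^2\qquad\text{for all }\xi\in\R^m;
\end{equation}
compare \cite{EG}. The upwind flux, $S=\frac12(A(\bn)^2)^{1/2}$, is an example. For parameters $\lambda,\gamma\in(0,1]$ and the weight $\omega(t):=e^{-\lambda t/T}$, we define, for piecewise $H^1$ functions,
\begin{equation}\label{eq:a}
\begin{aligned}
a(u,v):={}&\sum_K\int_K\omega\,Lu\cdot(v+\gamma h_KLv)+\int_{\partial Q_T}\omega\,Bu\cdot v\\
&+\sum_E\int_E\omega\bigl(A(\bn)[u]\cdot\{v\}+S[u]\cdot[v]\bigr).
\end{aligned}
\end{equation}
The discretization of \eqref{eq:sys} reads as follows:
\begin{method}
\vspace{-1em}
\begin{equation}\label{eq:pdeh}
\text{find $u_h\in V_h$ such that }\ a(u_h,v)=\sum_K\int_K\omega f\cdot(v+\gamma h_KLv)\ \text{ for all }v\in V_h.
\end{equation}
\end{method}
For continuous spaces, the face terms vanish, and \eqref{eq:pdeh} is a weighted version of the method of \cite{JNP}. For $\lambda=1$, $\gamma=0$ and smooth fields $(\partial_tU,c^2\nabla_{\bx}U)$, with $U$ vanishing on $\Gamma$ and at $t=0$, the form \eqref{eq:a} is the one of \cite{FP}. In the rest of the paper, hidden constants and the word ``bounded'' refer to bounds that depend only on $M$, $p$, $d$, $m$ and $\gamma$.

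\begin{lemma}\label{lem:pde}
For all piecewise $H^1$ functions $v$, we have
\begin{equation}\label{eq:norm}
\begin{aligned}
\tn v^2:=a(v,v)={}&\frac{\lambda}{2T}\int_{Q_T}\omega A_0v\cdot v+\gamma\sum_Kh_K\int_K\omega|Lv|^2\\
&+\sum_E\int_E\omega S[v]\cdot[v]+\int_{\partial Q_T}\omega\bigl(B+\tfrac12A(\bn)\bigr)v\cdot v.
\end{aligned}
\end{equation}
Moreover, for all piecewise $H^1$ functions $z$,
\begin{equation}\label{eq:cont}
\tn z\lesssim\|z\|_\sharp,\qquad|a(v,z)|+|a(z,v)|\lesssim\|z\|_\sharp\,\tn v,
\end{equation}
where $\|z\|_\sharp^2:=\sum_K\bigl(h_K^{-1}\|z\|_{L^2(K)}^2+h_K\|\nabla_{\bz}z\|_{L^2(K)}^2+\|z\|_{L^2(\partial K)}^2\bigr)$.
\end{lemma}
\begin{proof}
Since $A_0$ does not depend on $t$ and the $A_i$ are constant, integration along the coordinate lines gives
\[
\int_K\omega Lv\cdot v=\frac\lambda{2T}\int_K\omega A_0v\cdot v+\frac12\int_{\partial K}\omega A(\bn_K)v\cdot v.
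\]
On a face $E$, the two boundary terms add up to $-\int_E\omega A(\bn)[v]\cdot\{v\}$, which proves \eqref{eq:norm}. The Cauchy--Schwarz inequality, \eqref{eq:bc} and \eqref{eq:flux} give $|a(v,z)|\lesssim\|z\|_\sharp\tn v$. The choice $v=z$ gives $\tn z\lesssim\|z\|_\sharp$. Finally, $|a(z,v)|\le2\tn z\,\tn v+|a(v,z)|$.
\end{proof}

\begin{remark}
By \eqref{eq:norm}, problem \eqref{eq:pdeh} is uniquely solvable on every mesh. If \eqref{eq:sys} has a solution $u\in H^1(Q_T)^m$, the Galerkin orthogonality and \eqref{eq:cont} give $\tn{u-u_h}\lesssim\inf_{v\in V_h}\|u-v\|_\sharp$. For smooth solutions and Lagrange or discontinuous elements of degree $p$, this is the classical order $p+1/2$ of \cite{JNP}.
\end{remark}

\section{Time marching for the full wave problem}\label{sec:full}

In this section, we construct the space $\hV$ and the projector $P$ of Section~\ref{sec:abs} for the method \eqref{eq:pdeh}. Assumptions~\ref{ass:coef} and~\ref{ass:mesh} and condition \eqref{eq:flux} are in force.

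When counting operations, we assume that the neighbors of each element and the load vector are given. Each matrix entry is a sum of boundedly many integrals over convex polytopes with boundedly many facets, and we count each of these integrals as one operation.

\subsection{Causal subdivision of the mesh}

Let $\bnu^0:=(\boldsymbol0,1)$ and, for $i=1,\dots,d$, let $\bnu^i$ be the unit vector in the direction of $(\boldsymbol e_i/(2M^2),1)$. These $d+1$ vectors are linearly independent, and
\begin{equation}\label{eq:spacelike}
A(\bnu^i)\ge(3M)^{-1}\Id\qquad\text{a.e.\ in }\Omega,\quad i=0,\dots,d.
\end{equation}
Hyperplanes with these normals are thus spacelike. We divide every element by finitely many distinct hyperplanes of this kind, and call the resulting open convex polytopes \emph{pieces}. A \emph{cut} is a common facet of two pieces $G^-$ and $G^+$ of the same element. We orient it so that its normal $\bnu^i$ points from $G^-$ to $G^+$.

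\begin{proposition}\label{prop:geo}
The hyperplanes can be chosen, and an integer label $k(G)$ can be assigned to every piece $G$, in such a way that:
\begin{enumerate}
\item every element $K$ is divided by a bounded number of hyperplanes, and each of its pieces contains a ball of radius $\gtrsim h_K$,
\item every label is carried by a bounded number of pieces,
\item $k(G^-)\le k(G^+)$ across every cut,
\item at almost every point of a face of $\cT$, the pieces on the two sides have the same label.
\end{enumerate}
The construction takes $\mathcal O(N)$ operations.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:geo}.
\end{proof}

Let $\mathbf 1_k$ be the characteristic function of the union of the pieces with label $k$, and define
\[
\hV_h:=\operatorname{span}\{\mathbf 1_k\varphi_i\}_{i,k}\supset V_h.
\]
A polynomial that vanishes on a piece vanishes on the whole element. By \textit{iv)} of Assumption~\ref{ass:mesh}, the nonzero functions $\mathbf 1_k\varphi_i$ therefore form a basis of $\hV_h$, and there are $\mathcal O(N)$ of them. For each $i$, we fix one label $k_i$ with $\mathbf 1_{k_i}\varphi_i\ne0$, and set
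\begin{equation}\label{eq:P}
P\Bigl(\sum_{i,k}\alpha_{i,k}\mathbf 1_k\varphi_i\Bigr):=\sum_i\alpha_{i,k_i}\varphi_i.
\end{equation}
Clearly, $Pv=v$ for all $v\in V_h$.

We define $\ha$ by formula \eqref{eq:a} for the partition into pieces. On a piece of $K$, we keep the parameter $h_K$, and on the faces of $\cT$ we keep the matrix $S$. On a cut $E$ with normal $\bnu$, we take $S=\frac12A(\bnu)$, so that its contribution is
\begin{equation}\label{eq:cut}
\int_E\omega A(\bnu)[u]\cdot v^+.
\end{equation}
The proof of Lemma~\ref{lem:pde} applies without changes to this partition. We use the same symbols $\tn\cdot$ and $\|\cdot\|_\sharp$ for the corresponding norms. On $V_h$, we have $\ha=a$, and the norm $\tn\cdot$ is unchanged.

\begin{lemma}\label{lem:tri}
When the basis of $\hV_h$ is ordered by labels, the matrix of $\ha$ is block lower triangular, with invertible diagonal blocks of bounded size. One application of the preconditioner \eqref{eq:prec} takes $\mathcal O(N)$ operations.
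\end{lemma}
\begin{proof}
Let $u=\mathbf 1_k\varphi_i$ and $v=\mathbf 1_j\varphi_{i'}$ with $j<k$. The integrals over the pieces and over $\partial Q_T$ in $\ha(u,v)$ vanish. So do the integrals over the faces of $\cT$, by \textit{4.}\ of Proposition~\ref{prop:geo}. In \eqref{eq:cut}, $v^+\ne0$ requires $k(G^+)=j$. Then $k(G^-)\le j$ by \textit{3.}, and $u^+=u^-=0$. Hence $\ha(u,v)=0$.

The diagonal blocks have bounded size by \textit{2.}, and they are invertible because $\ha$ is coercive. Every row has a bounded number of nonzero entries, so forward substitution takes $\mathcal O(N)$ operations.
\end{proof}

\subsection{Stability of the projector}

The following lemma is the counterpart of \eqref{eq:cauchyode}. It requires no regularity of $A_0$.

\begin{lemma}\label{lem:cauchy}
Let $E$ be a cut between the pieces $G^\pm$ of $K$. For all polynomials $q^\pm$ of degree at most $p$,
\[
h_K^d\|q^+-q^-\|_{L^\infty(K)}^2\lesssim\|q^+-q^-\|_{L^2(E)}^2+h_K\|Lq^+\|_{L^2(G^+)}^2+h_K\|Lq^-\|_{L^2(G^-)}^2.
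\]
\end{lemma}
\begin{proof}
By scaling, we may assume $h_K=1$. Exactly one of the hyperplanes separates $G^+$ from $G^-$, so the closure of $G^+\cup G^-$ is convex. It contains a ball of radius $r\gtrsim1$ on each side of $E$, and hence also a ball of radius $r$ centered at a point $(\bx_0,t_0)\in E$. The hyperplane of $E$ is the graph of an affine function $\phi$ with $|\nabla_{\bx}\phi|\le1$. Let $D\subset\R^d$ be the ball of radius $r/3$ centered at $\bx_0$, and let
\[
Z:=\{(\bx,\phi(\bx)+s):\bx\in D,\ |s|<r/3\}.
\]
The halves $Z^\pm$ of this cylinder, where $\pm s>0$, are contained in $G^\pm$.

For almost every $\bx\in D$, the function $s\mapsto Lq^\pm(\bx,\phi(\bx)+s)$ is a polynomial of degree at most $p$, because $A_0$ does not depend on time. The equivalence of norms for polynomials in $s$ gives $\|Lq^\pm\|_{L^2(Z)}\lesssim\|Lq^\pm\|_{L^2(Z^\pm)}$. Therefore, $q:=q^+-q^-$ satisfies
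\begin{equation}\label{eq:Lq}
\|Lq\|_{L^2(Z)}\lesssim\|Lq^+\|_{L^2(G^+)}+\|Lq^-\|_{L^2(G^-)}.
\end{equation}
Write $q(\bx,\phi(\bx)+s)=\sum_{j=0}^ps^jq_j(\bx)$, with polynomials $q_j$, and set $q_{p+1}:=0$. If $\bnu$ is the normal of $E$, the chain rule gives
\[
Lq(\bx,\phi(\bx)+s)=\sum_{j=0}^ps^j\Bigl(\frac{j+1}{\nu_t}A(\bnu)q_{j+1}+\sum_{i=1}^dA_i\partial_{x_i}q_j\Bigr).
\]
Again by the equivalence of norms in $s$, each coefficient in this sum is bounded in $L^2(D)$ by a multiple of $\|Lq\|_{L^2(Z)}$. From \eqref{eq:spacelike} and an inverse inequality on $D$, we deduce
\[
\|q_{j+1}\|_{L^2(D)}\lesssim\|q_j\|_{L^2(D)}+\|Lq\|_{L^2(Z)}.
\]
Since $\|q_0\|_{L^2(D)}\le\|q\|_{L^2(E)}$, induction yields $\|q\|_{L^2(Z)}\lesssim\|q\|_{L^2(E)}+\|Lq\|_{L^2(Z)}$. Finally, $Z$ contains a ball of radius $\gtrsim1$, so $\|q\|_{L^\infty(K)}\lesssim\|q\|_{L^2(Z)}$. We conclude with \eqref{eq:Lq}.
\end{proof}

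\begin{proposition}\label{prop:glue}
For all $\hu\in\hV_h$, we have $\|\hu-P\hu\|_\sharp\lesssim\tn{\hu}$.
\end{proposition}
\begin{proof}
Let $\hu=\sum_{i,k}\alpha_{i,k}\mathbf 1_k\varphi_i$. For $K\in\cT$, set
\[
\eta_K^2:=\sum_{\text{cuts $E$ of }K}\|[\hu]\|_{L^2(E)}^2+h_K\sum_{\text{pieces $G$ of }K}\|L\hu\|_{L^2(G)}^2.
\]
By \eqref{eq:norm}, \eqref{eq:spacelike} and $\omega\ge1/e$, we have $\sum_K\eta_K^2\lesssim\tn{\hu}^2$.

On a piece $G$ of $K$, the function $\hu$ coincides with the polynomial $\sum_{i:\,K\in\cT_i}\alpha_{i,k(G)}\varphi_i|_K$. Lemma~\ref{lem:cauchy} and \textit{iv)} of Assumption~\ref{ass:mesh} give, for every cut of $K$ and every $i$ with $K\in\cT_i$,
\begin{equation}\label{eq:step}
|\alpha_{i,k(G^+)}-\alpha_{i,k(G^-)}|\lesssim h_K^{-d/2}\eta_K.
\end{equation}
Now fix $i$. The pieces of one element are connected through cuts. Two elements with a common face contain pieces with the same label, by \textit{4.}\ of Proposition~\ref{prop:geo}. In view of \textit{iii)}, any piece $G$ of an element $K\in\cT_i$ can thus be joined to a piece with label $k_i$ by a chain of bounded length within $\cT_i$, in which every step either crosses a cut or keeps the label. By \textit{ii)} and \textit{iii)}, the elements of $\cT_i$ have comparable diameters. Summing \eqref{eq:step} along the chain, we find
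\[
h_K^d\,|\alpha_{i,k(G)}-\alpha_{i,k_i}|^2\lesssim\sum_{K'\in\cT_i}\eta_{K'}^2.
\]
On $G$, we have $\hu-P\hu=\sum_{i:\,K\in\cT_i}(\alpha_{i,k(G)}-\alpha_{i,k_i})\varphi_i$. We use \textit{iv)}, an inverse inequality on $K$, and $|\partial G|\lesssim h_K^d$, which holds by convexity. This gives
\[
\|\hu-P\hu\|_\sharp^2\lesssim\sum_{K\in\cT}\ \sum_{i:\,K\in\cT_i}\ \sum_{K'\in\cT_i}\eta_{K'}^2\lesssim\sum_{K\in\cT}\eta_K^2\lesssim\tn{\hu}^2.
\]
In the second step, we used \textit{iii)} and the fact that, by \textit{iv)}, only a bounded number of basis functions are nonzero on any element.
\end{proof}

\subsection{Complexity}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let Assumptions~\ref{ass:coef} and~\ref{ass:mesh} and condition \eqref{eq:flux} hold, let $u_h$ be the solution of \eqref{eq:pdeh}, and let $0<\varepsilon\le1/2$. The restarted iteration with the preconditioner \eqref{eq:prec}, started from zero, produces $\widetilde u_h\in V_h$ with
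\[
\tn{u_h-\widetilde u_h}\le\varepsilon\,\tn{u_h}
\]
in at most $C\log(1/\varepsilon)$ steps. The total number of operations, including the construction of the preconditioner, is at most $CN\log(1/\varepsilon)$. The constant $C$ depends only on $M$, $p$, $d$, $m$ and $\gamma$.
\end{theorem}
\begin{proof}
We verify Assumption~\ref{ass:abs} with $V=V_h$, $\hV=\hV_h$ and $b=a$. Property \textit{i)} holds by the definition of $\tn\cdot$. For $\hu\in\hV_h$ and $v\in V_h$, the estimates \eqref{eq:cont} and Proposition~\ref{prop:glue} give
\[
\tn{P\hu}\le\tn{\hu}+\tn{\hu-P\hu}\lesssim\tn{\hu},\qquad|\ha(\hu,v)-a(P\hu,v)|=|\ha(\hu-P\hu,v)|\lesssim\tn{\hu}\,\tn v.
\]
These are \textit{ii)} and \textit{iii)}, and Theorem~\ref{th:abs} bounds the number of steps.

The matrix of $a$ has $\mathcal O(N)$ nonzero entries, and its symmetric part is the Gram matrix of $\tn\cdot$. Since the cycles have bounded length, a step consists of one application of $\cC$ and a bounded number of sparse matrix--vector products and vector operations. By Lemma~\ref{lem:tri}, it costs $\mathcal O(N)$. By Proposition~\ref{prop:geo}, so does the setup.
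\end{proof}

The exponential weight and the least-squares term can be confined to the solver. Let $a_0$ be the form \eqref{eq:a} with $\lambda=\gamma=0$. The classical DG method seeks $u_h\in V_h$ such that
\begin{equation}\label{eq:dg}
a_0(u_h,v)=(f,v)_{L^2(Q_T)}\qquad\text{for all }v\in V_h.
\end{equation}

\begin{corollary}\label{cor:dg}
In the setting of Theorem~\ref{th:main}, let $A_0$ be constant on each element, and let $V_h$ consist of all discontinuous piecewise polynomials of degree at most $p$. There is $\gamma\in(0,1]$, depending only on $M$, $p$, $d$ and $m$, such that the solution of \eqref{eq:dg} can be computed to relative accuracy $\varepsilon$ in the norm \eqref{eq:norm}, with $\lambda=\gamma$, in at most $CN\log(1/\varepsilon)$ operations.
\end{corollary}
\begin{proof}
Take $\lambda=\gamma$. Until $\gamma$ is fixed below, hidden constants do not depend on it. Let $\Pi_h$ be the $L^2(Q_T)$-orthogonal projection onto $V_h$, and define
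\[
(\Theta v)|_K:=\Pi_h\bigl(\omega(v+\gamma h_KLv)\bigr)|_K,\qquad b(u,v):=a_0(u,\Theta v).
\]
Let $j(\cdot,\cdot)$ collect the face and boundary terms of $a_0$. For $u\in V_h$, the elementwise residual $Lu$ belongs to $V_h$. The volume terms of $b$ and $a$ therefore coincide, and \eqref{eq:bc} and \eqref{eq:flux} give
\[
|b(u,v)-a(u,v)|=|j(u,\Theta v-\omega v)|\lesssim\tn u\Bigl(\sum_K\|\Theta v-\omega v\|_{L^2(\partial K)}^2\Bigr)^{1/2}.
\]
The weight differs on $K$ from a constant $\omega_K$ by at most $\gamma h_K/T$, and $\Pi_h(\omega v)-\omega v=(\Pi_h-\Id)((\omega-\omega_K)v)$. The stability of $\Pi_h$ in $L^\infty(K)$ and inverse inequalities yield
\[
\|\Theta v-\omega v\|_{L^2(\partial K)}^2\lesssim\gamma^2h_KT^{-2}\|v\|_{L^2(K)}^2+\gamma^2h_K\|Lv\|_{L^2(K)}^2.
\]
Since $h_K\le MT$, we obtain $|b(u,v)-a(u,v)|\lesssim\gamma^{1/2}\tn u\,\tn v$. We fix $\gamma$ so that this difference is at most $\frac12\tn u\,\tn v$. Then Assumption~\ref{ass:abs}, verified above for $a$, also holds for $b$. In particular, $b$ is coercive, so $\Theta$ is invertible, and \eqref{eq:dg} is equivalent to $b(u_h,v)=(f,\Theta v)_{L^2(Q_T)}$ for all $v\in V_h$. As $\Theta$ acts element by element, the operation count of Theorem~\ref{th:main} applies.
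\end{proof}

\section{Conclusion}

We proved that stabilized Galerkin and upwind DG approximations of wave problems can be computed with $\mathcal O(N\log(1/\varepsilon))$ operations on all shape-regular, locally quasi-uniform space--time meshes. The causality constraint of tent pitching can therefore be moved from the mesh to the preconditioner. By the same principle, the second-order isogeometric method of \cite{FP}, with a least-squares term, is solved by $\mathcal O(\log(1/\varepsilon))$ sweeps in time, whatever the spatial discretization.

Three questions remain open. First, the argument relies on numerical dissipation, and it does not cover the method of \cite{FP} with $\gamma=0$; see Remark~\ref{rem:back}. Second, on unstructured meshes we need a locally linearly independent basis for the first-order unknowns. This excludes general hierarchical B-splines, as well as conforming discretizations of the second-order formulation. Third, the bounds that our proofs give for the size of the pieces and for the length of the GMRES cycles are very pessimistic, and the practical efficiency of the solver remains to be assessed.

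\appendix

\section{Proof of Proposition~\ref{prop:geo}}\label{app:geo}

We use the coordinates $y_i(\bz):=\bnu^i\cdot\bz$, $i=0,\dots,d$. There is a constant $C_y\ge1$, depending only on $M$ and $d$, such that $|\bz-\bz'|\le C_y|y(\bz)-y(\bz')|_\infty$. Set
\[
\delta:=\frac1{(2d+4)\,C_yM},\qquad\delta_K:=\delta\,h_K.
\]
By \textit{i)} and \textit{ii)} of Assumption~\ref{ass:mesh} and a comparison of volumes, every element has a bounded number of neighbors.

\subsection{Choice of the hyperplanes}

Consider all triples $(K,i,j)$, with $K\in\cT$, $0\le i\le d$ and $j\in\mathbb Z$, such that $[(j-1)\delta_K,j\delta_K)$ meets $y_i(K)$. For given $K$ and $i$, there are at most $\delta^{-1}+2$ of them. For each triple, we shall select a number
\begin{equation}\label{eq:xi}
\xi_{K,i,j}\in\bigl(j\delta_K,(j+1)\delta_K\bigr),
\end{equation}
and divide all the neighbors of $K$ by the hyperplane $\{y_i=\xi_{K,i,j}\}$. Whatever the selection, each element is divided by a bounded number of hyperplanes. Hence, at any stage, the pieces of all the neighbors of an element have at most $M_1$ vertices in total, where $M_1$ is bounded.

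We treat the triples one at a time. The $y_i$-coordinates of the vertices of the current pieces of the neighbors of $K$ split the interval in \eqref{eq:xi} into at most $M_1+1$ parts. Let $\xi_{K,i,j}$ be the midpoint of a longest part. For every neighbor $K'$ of $K$, the new hyperplane then has distance at least
\[
\frac{\delta_K}{2M_1+2}\ge\beta h_{K'},\qquad\beta:=\frac{\delta}{(2M_1+2)M}<1,
\]
from all the vertices of the current pieces of $K'$. In particular, it contains no facet of $K'$, and it differs from the hyperplanes that have already divided $K'$.

Suppose that the new hyperplane splits a piece $G$ of $K'$. Each of the two open half-spaces then contains a vertex $\boldsymbol w$ of $G$. The set $\boldsymbol w+\beta(G-\boldsymbol w)$ lies in the same half-space and, by convexity, in $G$. One division therefore reduces the radius of the largest inscribed ball at most by the factor $\beta$. Since the number of divisions of an element is bounded, \textit{1.}\ follows.

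\subsection{Choice of the labels}

For each box $\prod_{i=0}^d[(j_i-1)\delta_K,j_i\delta_K)$ that meets $y(K)$, we call the point $(\xi_{K,i,j_i})_{i=0}^d$ an \emph{apex of $K$}. An apex $\boldsymbol a$ \emph{dominates} $\bz$ if $y_i(\bz)<a_i$ for all $i$. By \eqref{eq:xi}, we have the following two facts:
\begin{itemize}
\item[(a)] every $\bz\in K$ is dominated by an apex $\boldsymbol a$ of $K$ with $|\boldsymbol a-y(\bz)|_\infty<2\delta_K$;
\item[(b)] every apex of $K$ has distance less than $2\delta_K$ from $y(K)$ in the maximum norm.
\end{itemize}
We number the apexes of all elements as $\boldsymbol a^1,\boldsymbol a^2,\dots$, by increasing sum of the coordinates, and break ties by a fixed rule. For $\bz\in K$, let $k(\bz)$ be the smallest $k$ such that $\boldsymbol a^k$ dominates $\bz$.

Suppose that $\boldsymbol a:=\boldsymbol a^{k(\bz)}$ is an apex of $K'$. The numbers $a_i-y_i(\bz)$ are positive. By (a) and the minimality of $k(\bz)$, their sum is less than $2(d+1)\delta_K$. Together with (b), this gives
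\[
\dist(K,K')\le C_y\bigl(2(d+1)\delta_K+2\delta_{K'}\bigr)\le\max\{h_K,h_{K'}\}/M,
\]
so that $K$ and $K'$ are neighbors. This has two consequences. First, on $K$, the function $k(\bz)$ is determined by the position of $\bz$ relative to the hyperplanes selected for the neighbors of $K$. It is therefore constant on each piece $G$, and we take its value as the label $k(G)$. Second, the label of an apex of $K'$ occurs only in the neighbors of $K'$, which proves \textit{2.}

We can cross a cut with normal $\bnu^i$ from $G^-$ to $G^+$ by increasing $y_i$ and keeping the other coordinates fixed. The set of dominating apexes can then only shrink, which proves \textit{3.}

Let $E$ be the common face of $K$ and $K'$. On $K\cup K'$, the label is determined by the finitely many hyperplanes selected for the neighbors of $K$ or of $K'$. Each of them avoids the vertices of $K$ or those of $K'$. As $E$ lies in a facet of both elements, each of these hyperplanes meets $E$ in a set of $d$-dimensional measure zero. Near any other point of $E$, the label takes the same value in $K$ and in $K'$. This proves \textit{4.}

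Finally, selecting a hyperplane and finding the apex that belongs to a piece involve only one element and its neighbors, and take a bounded number of operations. The global sorting of the apexes need not be carried out, since only pairwise comparisons are used for this purpose. Properties \textit{2.}--\textit{4.}\ are preserved by any renumbering of the labels that respects the $\mathcal O(N)$ relations in \textit{3.} Such a numbering is found in $\mathcal O(N)$ operations by topological sorting. \qed

\end{document}
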